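\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\ran}{\operatorname{ran}}
\setlist[enumerate]{label={\rm (\roman*)}}

\begin{document}

\title{Critical ideals of filter bases in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
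\noindent Let $(e_n:n\in\omega)$ be a basis of a Banach space $X$ with respect to some ideal on $\omega$, and suppose that its coordinate functionals are continuous. The smallest ideal along which all the expansions converge is called the critical ideal of the basis. It was known to be analytic.

We prove that it is always $F_{\sigma\delta\sigma}$, and that it is complete for one of the three classes $\Sigma^0_2$, $\Pi^0_3$, $\Sigma^0_4$. All three cases occur in $\ell_1$. The bound cannot be lowered by enlarging the ideal: each of $c_0$, $\ell_1$, $L_1[0,1]$, $C[0,1]$ has such a basis which is not a basis with respect to any $\Pi^0_4$ ideal.

We also show that a space with a Schauder basis is reflexive exactly when all these critical ideals are $F_\sigma$, and that a critical ideal may fail to be a $P$-ideal, even in $\ell_2$.

This determines the optimal complexity asked for by de Rancourt, Kania and Swaczyna, and settles three questions of Kwela and Swaczyna.
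\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be an infinite-dimensional Banach space over $\mathbb K\in\{\mathbb R,\mathbb C\}$. By an \emph{ideal} we mean a family $\I$ of subsets of $\omega$, or of another countably infinite set, which is closed under subsets and finite unions, contains the family $\Fin$ of finite sets, and omits the whole set. It is a \emph{$P$-ideal} if any countably many of its members are contained, up to finite sets, in a single member. We write $\I\restriction F:=\{A\cap F:A\in\I\}$ and identify $m\in\omega$ with $\{0,\ldots,m-1\}$. Topological notions for ideals refer to the Cantor topology of $\mathcal P(\omega)$, with the notation of \cite{Kechris}. Thus $\Sigma^0_2=F_\sigma$, $\Pi^0_3=F_{\sigma\delta}$ and $\Sigma^0_4=F_{\sigma\delta\sigma}$.

A sequence $\bm e=(e_n:n\in\omega)$ in $X$ is an \emph{$\I$-basis} if for each $x\in X$ there is a unique sequence of scalars $(e_k^*(x):k\in\omega)$ such that the partial sums
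$$
P_nx:=\sum_{k\le n}e_k^*(x)e_k
$$
are $\I$-convergent to $x$. The latter means that, for every $\varepsilon>0$, the set
\begin{equation}\label{eq:generators}
N(x,\varepsilon):=\{n\in\omega:\|x-P_nx\|\ge\varepsilon\}
\end{equation}
belongs to $\I$. Such sequences are known as \emph{filter bases} or \emph{ideal bases}; the case $\I=\Fin$ gives Schauder bases. For short, we call an ideal basis \emph{continuous} if all its coordinate functionals $e_k^*$ are continuous.

\begin{definition}[\cite{KS}]
The \emph{critical ideal} $\CR(\bm e)$ of an $\I$-basis $\bm e$ is the ideal generated by the sets $N(x,\varepsilon)$ with $x\in X$ and $\varepsilon>0$.
\end{definition}

Clearly $\CR(\bm e)\subseteq\I$, and $\bm e$ is a $\CR(\bm e)$-basis with the same coordinate functionals. A continuous ideal basis $\bm e$ is a $\J$-basis if and only if $\CR(\bm e)\subseteq\J$, see Lemma \ref{lem:chains}.

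Filter bases go back to Connor, Ganichev and Kadets \cite{CGK,GK}. Much of the later work is concerned with the relation between the ideal and the continuity of the basis, see \cite{Koch,KaS} and, for the growth of $\|P_n\|$, \cite{KM}. De Rancourt, Kania and Swaczyna \cite[Theorems A and B]{RKS} proved that a basis with respect to an analytic ideal is continuous and that, conversely, the critical ideal of a continuous basis is analytic. They asked whether some Borel ideal always works and, if so, how low its complexity can be \cite[Question 2]{RKS}. Avil\'es, Rosendal, Taylor and Tradacete \cite[Theorem 1.18]{ARTT} answered the first half by showing that the critical ideal can be enlarged to a Borel one. The second half remained open. Kwela and Swaczyna \cite{KS} computed many critical ideals in Banach spaces, all of which turned out to be $P$-ideals. In \cite[Section 11]{KS} they asked:
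\begin{enumerate}[label={\rm (Q\arabic*)}]
\item Is every critical ideal in a Banach space a $P$-ideal?
\item Can a critical ideal in a Banach space be analytic without being Borel?
\item Is there one Borel class which contains a suitable ideal for each continuous ideal basis?
\end{enumerate}
Since analytic $P$-ideals are $F_{\sigma\delta}$ \cite{Sol}, a positive answer to (Q1) would have made $F_{\sigma\delta}$ such a class.

Our approach comes from the work of Filip\'ow, Kwela, Leonetti and Tryba \cite{FKLT} on subgroups $H$ of the circle. They study the ideal generated by the sets $\{n:\|nx\|\ge\varepsilon\}$ with $x\in H$, by sorting its members according to the number of generators needed to cover them. When the generators come from a compact set, each level is a projection of a compact set, which bounds the complexity. The theorems of Dirichlet and Kronecker show that finitely many generators always miss prescribed integers; this gives properness and, for infinite $H$, the failure of the $P$-property \cite[Proposition 2.13 and Theorem 3.6]{FKLT}.

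We carry out both steps for the sets \eqref{eq:generators}. Since $X$ is not $\sigma$-compact, we take the compact sets in $X^{**}$ and return to $X$ by a gliding hump. The role of Dirichlet's theorem is played by the fact that $d-1$ vectors of $\mathbb K^d$ are annihilated by a nonzero functional; the difficulty is to make this visible through \emph{nested} projections (Proposition \ref{prop:dirichlet}).

For continuous ideal bases we obtain, among other things:
\begin{enumerate}[label={\rm (\alph*)}]
\item the critical ideal is $F_{\sigma\delta\sigma}$ (see Theorem \ref{thm:upper});
\item it is $\Sigma^0_2$-complete, $\Pi^0_3$-complete or $\Sigma^0_4$-complete (see Theorem \ref{thm:trichotomy});
\item it need not be a $P$-ideal (see Theorem \ref{thm:nonP});
\item among spaces with a Schauder basis, the reflexive ones are those in which it is always $F_\sigma$ (see Theorem \ref{thm:reflexive});
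\item $\Sigma^0_4$ is the least Borel class with the property in (Q3) (see Corollary \ref{cor:optimal}).
\end{enumerate}

Section \ref{sec:main} contains the statements. The tools are developed in Section \ref{sec:aux}, and Section \ref{sec:proofs} puts them together.

\section{Main results}\label{sec:main}

\subsection{An upper bound on the complexity}

Let $\bm e$ be a continuous ideal basis of $X$. Each $P_n$ extends to $X^{**}$ by the formula $P_n\xi:=\sum_{k\le n}\xi(e_k^*)e_k$, and this extension is weak$^*$-to-norm continuous.

\begin{definition}\label{def:levels}
For $\delta>0$, put
$$
\K(\delta):=\{A\subseteq\omega:\ \exists_{\xi\in X^{**}}\ (\|\xi\|\le\delta\text{ and }\|P_n\xi\|\ge1\text{ for all }n\in A)\}.
$$
For an integer $r\ge1$, let $\K_r(\delta)$ be the family of unions of $r$ members of $\K(\delta)$, and
$$
\W_r:=\bigcap_{k\in\omega}\bigcup_{m\in\omega}\{A\subseteq\omega:A\setminus m\in\K_r(2^{-k})\}.
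$$
\end{definition}

\begin{theorem}\label{thm:upper}
Let $\bm e$ be a continuous ideal basis of a Banach space. Then
$$
\CR(\bm e)=\bigcup_{r\ge1}\W_r.
$$
In particular, $\CR(\bm e)$ is $F_{\sigma\delta\sigma}$.
\end{theorem}

This answers (Q3) in the affirmative. The next corollary sharpens \cite[Theorem B]{RKS} and \cite[Theorem 1.18]{ARTT}. It makes no continuity assumption, so it answers (Q2) in the negative.

\begin{corollary}\label{cor:equiv}
For an $\I$-basis $\bm e$ of a Banach space, the following are equivalent\textup{:}
\begin{enumerate}
\item $\bm e$ is continuous\textup{;}
\item $\CR(\bm e)$ is $F_{\sigma\delta\sigma}$\textup{;}
\item $\CR(\bm e)$ is analytic.
\end{enumerate}
\end{corollary}

\subsection{Which complexities are possible?}

For $B\subseteq\omega^2$, let $B_i:=\{j:(i,j)\in B\}$. The ideal $\emptyset\otimes\Fin$ consists of those $B$ for which every $B_i$ is finite, and $\Fin\otimes\Fin$ of those for which all but finitely many $B_i$ are finite. The first is $\Pi^0_3$-complete and the second is $\Sigma^0_4$-complete, see \cite[Section 23.A]{Kechris}. We write $\I\le_{\mathrm{RB}}\J$ if some finite-to-one map $f$ satisfies $A\in\I\Leftrightarrow f^{-1}[A]\in\J$ for all $A$.

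\begin{theorem}\label{thm:trichotomy}
Let $\bm e$ be a continuous ideal basis of a Banach space. Then exactly one of the following holds\textup{:}
\begin{enumerate}
\item $\CR(\bm e)$ is $\Sigma^0_2$-complete\textup{;}
\item $\CR(\bm e)$ is $\Pi^0_3$-complete, and $\emptyset\otimes\Fin\le_{\mathrm{RB}}\CR(\bm e)\restriction F$ for some $F\notin\CR(\bm e)$\textup{;}
\item $\CR(\bm e)$ is $\Sigma^0_4$-complete, and $\Fin\otimes\Fin\le_{\mathrm{RB}}\CR(\bm e)\restriction F$ for some $F\notin\CR(\bm e)$.
\end{enumerate}
\end{theorem}

For instance, a critical ideal of class $\Sigma^0_3$ is automatically $\Sigma^0_2$, and one of class $\Pi^0_4$ is automatically $\Pi^0_3$. Which alternatives occur depends on the space.

\begin{theorem}\label{thm:reflexive}
If $X$ is reflexive, then every continuous ideal basis of $X$ has an $F_\sigma$ critical ideal. The converse holds whenever $X$ has a Schauder basis.
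\end{theorem}

\subsection{When is the critical ideal a $P$-ideal?}

The $P$-property amounts to a uniform bound on the number of generators.

\begin{theorem}\label{thm:P}
For a continuous ideal basis $\bm e$, the following are equivalent\textup{:}
\begin{enumerate}
\item $\CR(\bm e)$ is a $P$-ideal\textup{;}
\item $\CR(\bm e)=\W_r$ for some $r$\textup{;}
\item there is $r$ such that each member of $\CR(\bm e)$ is covered, up to a finite set, by $r$ sets of the form $N(x,\varepsilon)$.
\end{enumerate}
\end{theorem}

Such a bound need not exist, so the answer to (Q1) is negative. From now on, $Z$ stands for $c_0$ or for $\ell_p$ with $1\le p<\infty$.

\begin{theorem}\label{thm:nonP}
Each of the spaces $Z$ has a continuous ideal basis whose critical ideal is not a $P$-ideal.
\end{theorem}

\subsection{Can a larger ideal be simpler?}

An ideal of high complexity may be contained in a much simpler one. Hence Theorem \ref{thm:trichotomy} does not yet decide \cite[Question 2]{RKS}. Let us say that $\I$ \emph{contains a copy of} $\Fin\otimes\Fin$ if its underlying set can be partitioned into infinitely many infinite sets from $\I$ in such a way that every set meeting each of them in a finite set belongs to $\I$.

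\begin{theorem}\label{thm:optimal}
Let $X$ be a nonreflexive Banach space which has a Schauder basis and a complemented subspace isomorphic to one of the spaces $Z$. Then $X$ has a continuous ideal basis $\bm e$ such that $\CR(\bm e)$ contains a copy of $\Fin\otimes\Fin$. This sequence is not a $\J$-basis for any $\Pi^0_4$ ideal $\J$, and $\CR(\bm e)$ is $\Sigma^0_4$-complete.
\end{theorem}

The hypothesis covers $c_0$, $\ell_1$, $L_1[0,1]$ and $C[0,1]$. It also covers every nonreflexive space with an unconditional basis, since such a space contains a complemented copy of $c_0$ or $\ell_1$ \cite[Section 3.3]{AK}. We can now answer the remaining half of \cite[Question 2]{RKS}.

\begin{corollary}\label{cor:optimal}
Let $\Gamma$ be one of the Borel classes $\Sigma^0_\alpha$, $\Pi^0_\alpha$. Every continuous ideal basis of a Banach space is a $\J$-basis for some ideal $\J\in\Gamma$ if and only if $\Sigma^0_4\subseteq\Gamma$.
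\end{corollary}

\begin{corollary}\label{cor:ell1}
All three alternatives of Theorem \ref{thm:trichotomy} occur in $\ell_1$.
\end{corollary}

We have not been able to remove the complemented subspace from Theorem \ref{thm:optimal}.

\begin{question}
Does every nonreflexive space with a Schauder basis have a continuous ideal basis whose critical ideal is $\Sigma^0_4$-complete?
\end{question}

\section{Auxiliary results}\label{sec:aux}

In Lemma \ref{lem:levels} and Propositions \ref{prop:gluing} and \ref{prop:merging}, a continuous ideal basis of $X$ is fixed. Note that $e_k^*(e_k)=1$ and $e_k^*(e_n)=0$ for $n\ne k$, by uniqueness of expansions, and that $\bigcup_n\ran P_n$ is dense in $X$.

\begin{lemma}\label{lem:levels}
The following hold for all $r,s\ge1$ and $\delta>0$\textup{:}
\begin{enumerate}
\item $\K_r(\delta)$ is compact and closed under subsets\textup{;} hence every set outside $\K_r(\delta)$ has a finite subset outside $\K_r(\delta)$\textup{;}
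\item $\W_r$ is $F_{\sigma\delta}$, it is closed under subsets and finite changes, and $\W_r\subseteq\W_{r+1}$\textup{;}
\item if $A\in\W_r$ and $B\in\W_s$, then $A\cup B\in\W_{r+s}$\textup{;}
\item $N(x,\varepsilon)\in\W_1$ for all $x\in X$ and $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the ball $\delta B_{X^{**}}$ its weak$^*$ topology. The pairs $(A,\xi)$ such that, for each $n$, either $n\notin A$ or $\|P_n\xi\|\ge1$ form a closed subset of the compact space $\mathcal P(\omega)\times\delta B_{X^{**}}$. Its projection $\K(\delta)$ is therefore compact, and $\K_r(\delta)$ is a continuous image of $\K(\delta)^r$. Closure under subsets is clear. This gives (i), and (ii) and (iii) follow from the definition of $\W_r$.

For (iv), let $0<\delta\le1$. Choose $m$ and $y\in\ran P_m$ with $\|x-y\|\le\delta\varepsilon/2$, and put $x':=2(x-y)/\varepsilon$. Then $\|x'\|\le\delta$. If $n\in N(x,\varepsilon)\setminus m$, then $P_ny=y$, so $\|x'-P_nx'\|\ge2$ and $\|P_nx'\|\ge1$. Thus $N(x,\varepsilon)\setminus m\in\K(\delta)$.
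\end{proof}

The next result leads from $X^{**}$ back to $X$. It uses the familiar device of summing even and odd humps separately.

\begin{proposition}\label{prop:gluing}
Let $(A_j:j\in\omega)$ be a sequence in $\W_r$. Then there are integers $m_0<m_1<\cdots$ such that $\bigcup_j\big(A_j\cap[m_j,m_{j+1})\big)$ is covered by $2r$ sets of the form $N(x,1/2)$.
\end{proposition}

\begin{proof}
Put $Y:=\bigcup_n\ran P_n$. We choose numbers $\delta_j>0$, increasing integers $m_j$, and vectors $y_{j,1},\ldots,y_{j,r}\in Y$ of norm at most $\delta_j$, such that:
\begin{enumerate}[label={\rm (\alph*)}]
\item $\delta_j\le2^{-j-4}$ and, if $j\ge1$, also $\delta_j\|P_n\|\le2^{-j-4}$ for all $n<m_{j-1}$;
\item $A_j\setminus m_j\in\K_r(\delta_j)$ and, if $j\ge2$, the vectors $y_{j-2,l}$ lie in $\ran P_{m_j}$;
\item for each $n\in A_j\cap[m_j,m_{j+1})$ there is $l$ with $\|P_ny_{j,l}\|\ge3/4$.
\end{enumerate}
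At step $j$ we pick first $\delta_j$, then $m_j$, and then, if $j\ge1$, the vectors $y_{j-1,l}$. Condition (b) holds for all large $m_j$, because $A_j\in\W_r$. To obtain (c), take the $r$ elements of $\delta_jB_{X^{**}}$ given by (b). By Goldstine's theorem and the density of $Y$, they are weak$^*$ limits of elements of $Y\cap\delta_jB_X$, and (c) involves only finitely many $n$.

For $1\le l\le r$ and $\sigma\in\{0,1\}$, let $x_{l,\sigma}:=\sum_{i\equiv\sigma\,(\mathrm{mod}\,2)}y_{i,l}$. Fix $n\in A_j\cap[m_j,m_{j+1})$, take $l$ as in (c), and let $\sigma\equiv j \pmod 2$. We estimate the terms of
$$
x_{l,\sigma}-P_nx_{l,\sigma}=\sum_{i\equiv j\,(\mathrm{mod}\,2)}(y_{i,l}-P_ny_{i,l}).
$$
Those with $i\le j-2$ vanish by (b), since $m_{i+2}\le n$. The term $i=j$ has norm at least $3/4-1/16$. If $i\ge j+2$, then $n<m_{i-1}$, so the term has norm at most $2^{-i-3}$ by (a). These last terms contribute at most $1/16$ in total. Hence $n\in N(x_{l,\sigma},1/2)$.
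\end{proof}

Witnesses for different members of $\K(\delta)$ may cancel when they are added. Random coefficients prevent this on sufficiently large subsets. Set
$$
M_i:=2^{i+2}(i+1)\qquad\text{and}\qquad\rho_i:=2^{-i-2}/M_i\qquad\text{for all }i\in\omega.
$$

\begin{proposition}\label{prop:merging}
For each $i\in\omega$, let $A_i\in\K(\rho_i)$, and let $\mathcal S_i\subseteq\mathcal P(\omega)$ be a Borel family such that $A_i$ is not a union of $i+2$ members of $\mathcal S_i$. Then there are sets $D_i\subseteq A_i$ with $D_i\notin\mathcal S_i$ such that $\bigcup_iE_i\in\W_1$ for every choice of finite sets $E_i\subseteq D_i$.
\end{proposition}

\begin{proof}
Let $\xi_i$ witness $A_i\in\K(\rho_i)$. Give $\Omega:=\prod_i\{0,\ldots,M_i-1\}$ the product of the uniform probabilities. For $c\in\Omega$ and $a,i\in\omega$, define
$$
\zeta_a(c):=\sum_{l\ge a}2c_l\xi_l,\qquad
D_i(c):=\{n\in A_i:\|P_n\zeta_a(c)\|\ge1\text{ for all }a\le i\}.
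$$
Then $\|\zeta_a(c)\|\le2^{-a}$ and $\zeta_a$ is norm continuous. In particular, $c\mapsto D_i(c)$ is Borel.

Fix $i$ and all the coordinates of $c$ except $c_i$. For $n\in A_i$ and $a\le i$, two distinct values of $c_i$ give vectors $P_n\zeta_a(c)$ at distance at least $2$. So at most one value gives a vector of norm less than $1$. Consequently, each $n\in A_i$ is missing from $D_i(c)$ for at most $i+1$ values of $c_i$, and any $i+2$ distinct values give sets $D_i(c)$ whose union is $A_i$. By hypothesis, $D_i(c)\in\mathcal S_i$ for at most $i+1$ values of $c_i$.

By Fubini's theorem, $\{c:D_i(c)\in\mathcal S_i\}$ has probability at most $(i+1)/M_i=2^{-i-2}$. These numbers add up to $1/2$, so some $c$ satisfies $D_i:=D_i(c)\notin\mathcal S_i$ for all $i$. The element $\zeta_a(c)$ shows that $\bigcup_{i\ge a}D_i\in\K(2^{-a})$. Finally, $\bigcup_iE_i$ is contained in $\bigcup_{i\ge a}D_i$ up to a finite set, for every $a$. Hence it belongs to $\W_1$.
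\end{proof}

\medskip

We turn to the tools for the examples. A finite or infinite sequence of operators $(P_n)$ is \emph{nested} if $P_mP_n=P_nP_m=P_m$ whenever $m\le n$. A \emph{chain} on $X$ is a nested sequence $\bm P=(P_n:n\in\omega)$ of bounded finite-rank operators such that $\bigcup_n\ran P_n$ is dense. We allow any index set of order type $\omega$. For a chain, define $N(x,\varepsilon)$ by \eqref{eq:generators}, and let $\CR(\bm P)$ consist of the sets covered by finitely many sets $N(x,\varepsilon)$ and a finite set. This family is either an ideal or the whole power set. It does not change under an equivalent renorming.

\begin{lemma}\label{lem:chains}
Let $\bm P$ be a chain on $X$ with $\dim\ran P_n=n+1$ for all $n$. Then $P_n=\sum_{k\le n}e_k^*(\cdot)e_k$ for a biorthogonal system with $e_k^*\in X^*$. For an ideal $\J$, the sequence $\bm e$ is a $\J$-basis if and only if $\CR(\bm P)\subseteq\J$, and then its coordinate functionals are the $e_k^*$.
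\end{lemma}

\begin{proof}
With $P_{-1}:=0$, the operators $P_k-P_{k-1}$ are mutually annihilating projections of rank one, which gives the system. If $\sum_{k\le n}a_ke_k$ is $\J$-convergent to $x$, then applying $e_m^*$ yields $a_m=e_m^*(x)$. So expansions are unique, and they exist precisely when all the sets $N(x,\varepsilon)$ belong to $\J$.
\end{proof}

The condition on the ranks is easy to arrange. We use two-dimensional perturbations of the unit vector basis, in the spirit of the examples in \cite{CGK,KS}.

\begin{lemma}\label{lem:assembly}
Let $\bm P=(P_j:j\in\omega)$ be a chain on $V$ such that $\omega\notin\CR(\bm P)$. Then there are a continuous ideal basis $\bm e$ of $V\oplus Z$ and integers $n_0<n_1<\cdots$ such that
$$
\CR(\bm e)=\{A\subseteq\omega:\{j:n_j\in A\}\in\CR(\bm P)\}.
$$
\end{lemma}

\begin{proof}
Give $V\oplus Z$ the sum norm, and list the unit vectors of $Z$ as $w_0,z_0,w_1,z_1,\ldots$ The sequence $\bm e$ is formed in stages. Stage $j$ consists of $w_j+2^jz_j$, followed by a possibly empty basis of $\ran(P_j-P_{j-1})$, followed by $z_j$. The biorthogonal functionals are $w_j^*$, the coordinates of $P_j-P_{j-1}$, and $z_j^*-2^jw_j^*$. Let $S_n$ be the partial sum operators, and let $n_j$ be the position of $z_j$.

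The operator $S_{n_j}$ is the direct sum of $P_j$ and the coordinate projection onto the span of $\{w_i,z_i:i\le j\}$. Hence $\bm S$ is a chain and, for $x=(y,z)$, the difference $\|x-S_{n_j}x\|-\|y-P_jy\|$ tends to $0$; it vanishes if $z=0$. It follows that, for $B\subseteq\omega$, we have $\{n_j:j\in B\}\in\CR(\bm S)$ if and only if $B\in\CR(\bm P)$.

Now let $x:=\sum_i2^{-i}w_i$. If $n\ne n_j$ belongs to stage $j$, then $z_j^*(S_nx-x)=1$. So $\omega\setminus\{n_j:j\in\omega\}\in\CR(\bm S)$. This proves the formula for $\CR(\bm S)$, and Lemma \ref{lem:chains} completes the proof.
\end{proof}

Here is our substitute for Dirichlet's theorem. The point is that the number of vectors in (ii) does not depend on $\eta$.

\begin{proposition}\label{prop:dirichlet}
Let $1\le p\le\infty$, $d\ge2$ and $\eta>0$. There are a space $E$ isometric to some $\ell_p^n$ and a finite nonempty nested sequence $(Q_\gamma)$ of operators on $E$ such that\textup{:}
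\begin{enumerate}
\item for all $x_1,\ldots,x_{d-1}\in E$ there is $\gamma$ with $\max_m\|Q_\gamma x_m\|\le2\max_m\|x_m\|$\textup{;}
\item there are $v_1,\ldots,v_d\in E$ of norm at most $\eta$ with $\max_l\|Q_\gamma v_l\|\ge1$ for every $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $q:=p$ if $p<\infty$, and $q:=2$ otherwise. Let $|\cdot|$ be the Euclidean norm of $\mathbb K^d$, and set $M:=2d^2/\eta$ and $\tau:=1/(3d)$. Fix a $1/(3dM)$-net $f_1,\ldots,f_N$ in the unit sphere of $\mathbb K^d$, and define
$$
g_su:=\tau u+M\langle u,f_s\rangle f_s\qquad(1\le s\le N).
$$
Then $\|g_s\|=M+\tau$, $\|g_s^{-1}\|=1/\tau$ and $|g_su|\ge M|\langle u,f_s\rangle|$. Choose $L$ so large that $\mu:=(d/L)^{1/q}$ satisfies
\begin{equation}\label{eq:mu}
(M+\tau)N\mu/\tau\le1/(3d).
\end{equation}
Order $G:=\{1,\ldots,L\}\times\{0,\ldots,N\}$ lexicographically, and let $H:=G\times\{1,\ldots,d\}$.

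If $p<\infty$, let $E:=\ell_p(H)$, with unit vectors $h_{\gamma,l}$ and coordinate functionals $h^*_{\gamma,l}$. Let $B_\gamma$ be the restriction to the coordinates $(\beta,l)$ with $\beta\le\gamma$. If $p=\infty$, let $E$ be the space of functions on $\{-1,1\}^H$ with the supremum norm. In this case, $h_{\gamma,l}$ are the coordinate functions, $h^*_{\gamma,l}(x):=\mathbb E(xh_{\gamma,l})$ for the uniform probability, and $B_\gamma$ is the conditional expectation given the $h_{\beta,l}$ with $\beta\le\gamma$.

In both cases, the $B_\gamma$ are nested contractions and $(h_{\gamma,l},h^*_{\gamma,l})$ is a biorthogonal system of elements of norm one. Moreover, $B_\gamma$ and its adjoint fix $h_{\beta,l}$ and $h^*_{\beta,l}$, respectively, if $\beta\le\gamma$, and annihilate them if $\beta>\gamma$. We also have
\begin{equation}\label{eq:bessel}
\sum_{(\gamma,l)\in H}|h^*_{\gamma,l}(x)|^q\le\|x\|^q\qquad\text{for all }x\in E,
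\end{equation}
which for $p=\infty$ is Bessel's inequality. Define
$$
\sigma_\gamma x:=(h^*_{\gamma,l}(x))_{l\le d}\in\mathbb K^d
\qquad\text{and}\qquad
\iota_\gamma u:=\sum_{l\le d}u_lh_{\gamma,l}\in E.
$$
Both maps have norm at most $\sqrt d$. For $\gamma=(i,r)$ with $r<N$, write $\gamma^+:=(i,r+1)$ and set
$$
t_\gamma x:=\mu^{-1}\sigma_{(i,0)}x+\sum_{s=1}^rg_s^{-1}\sigma_{(i,s)}x,
\qquad
Q_\gamma x:=B_\gamma x-\iota_{\gamma^+}g_{r+1}t_\gamma x.
$$

\begin{claim}
The operators $Q_\gamma$ are nested.
\end{claim}

\begin{proof}
Let $\gamma\le\beta$. Since $Q_\gamma=Q_\gamma B_\gamma$ and $B_\gamma Q_\beta=B_\gamma$, we get $Q_\gamma Q_\beta=Q_\gamma$.

Now let $\gamma=(i,r)<\beta$ and $y:=Q_\gamma x$. Then $B_\beta y=y$, because $\beta\ge\gamma^+$. The vector $\sigma_\alpha y$ equals $\sigma_\alpha x$ for $\alpha\le\gamma$, it equals $-g_{r+1}t_\gamma x$ for $\alpha=\gamma^+$, and it vanishes for $\alpha>\gamma^+$. If the first coordinate of $\beta$ is $i$, this gives $t_\beta y=t_\gamma x-t_\gamma x=0$. If it is larger than $i$, every summand of $t_\beta y$ vanishes. In either case $Q_\beta y=y$.
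\end{proof}

(i). We may assume that $\|x_m\|\le1$ for all $m$. By \eqref{eq:bessel} and averaging over $i$, there is $i\le L$ such that $|h^*_{(i,s),l}(x_m)|\le\mu$ for all $s,l,m$. The vectors $u_m:=\mu^{-1}\sigma_{(i,0)}x_m$ then satisfy $|u_m|\le\sqrt d$. There are only $d-1$ of them, so some unit vector $f$ is orthogonal to them all. Choose $r<N$ with $|f-f_{r+1}|\le1/(3dM)$, and let $\gamma:=(i,r)$. Then
$$
|g_{r+1}u_m|\le\tau\sqrt d+\frac{M\sqrt d}{3dM}=\frac{2}{3\sqrt d}.
$$
Also, $|t_\gamma x_m-u_m|\le N\sqrt d\,\mu/\tau$. By \eqref{eq:mu}, it follows that $|g_{r+1}(t_\gamma x_m-u_m)|\le1/(3\sqrt d)$. Therefore $|g_{r+1}t_\gamma x_m|\le1/\sqrt d$, and $\|Q_\gamma x_m\|\le2$.

\medskip

(ii). Let $s_l:=\sum_{i\le L}h_{(i,0),l}$. Put $v_l:=\eta L^{-1/p}s_l$ if $p<\infty$, and $v_l:=\eta\operatorname{sgn}(s_l)$ otherwise. Then $\|v_l\|\le\eta$. The functionals $h^*_{(i,0),l}$, for $i\le L$, take a common value $\eta\kappa$ at $v_l$, and all the other functionals of the system vanish there. Moreover, $\kappa\ge L^{-1/q}/2$. This is evident for $p<\infty$. For $p=\infty$, symmetry gives $\kappa=\mathbb E|s_l|/L$, while H\"older's inequality gives $\mathbb E|s_l|\ge(\mathbb Es_l^2)^{3/2}(\mathbb Es_l^4)^{-1/2}\ge\sqrt{L/3}$.

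Thus $t_\gamma v_l$ is the $l$-th unit vector of $\mathbb K^d$ multiplied by $\eta\kappa/\mu\ge\eta/(2d)$. Given $\gamma=(i,r)$, choose $l$ such that the $l$-th coordinate of $f_{r+1}$ has modulus at least $1/\sqrt d$. Then
$$
\sqrt d\,\|Q_\gamma v_l\|\ge|\sigma_{\gamma^+}Q_\gamma v_l|=|g_{r+1}t_\gamma v_l|\ge M\cdot\frac{\eta}{2d}\cdot\frac1{\sqrt d}=\sqrt d.\qedhere
$$
\end{proof}

Nonreflexivity enters through a theorem of Zippin \cite{Zip}: a nonreflexive space with a Schauder basis has a Schauder basis which is not boundedly complete.

\begin{lemma}\label{lem:zippin}
Let $X$ be a nonreflexive space with a Schauder basis. Then there are a normalized Schauder basis $(b_n)$ of $X$ with partial sum operators $B_n$, a partition of $\omega$ into successive intervals $J_j$ with maxima $m_j$, and functionals $\varphi_j\in\operatorname{span}\{b_n^*:n\in J_j\}$ such that\textup{:}
\begin{enumerate}
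\item $\lim_j\varphi_j(x)=0$ for every $x\in X$\textup{;}
\item for every sequence $(a_j)$ of nonnegative reals tending to $0$, there is $x\in X$ with $\varphi_j(x)\ge a_j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Zippin's theorem, there are a normalized basis $(b_n)$ and scalars $\alpha_n$ such that the sums $s_m:=\sum_{n\le m}\alpha_nb_n$ are bounded but not Cauchy. So there are $c>0$ and integers $-1=m_{-1}<m_0<\cdots$ such that $y_j:=s_{m_j}-s_{m_{j-1}}$ has norm at least $c$ for each $j$; here $s_{-1}:=0$ and $B_{-1}:=0$. Put $J_j:=(m_{j-1},m_j]$. Choose $\psi_j\in X^*$ with $\psi_j(y_j)=1$ and $\|\psi_j\|\le1/c$, and let $\varphi_j:=\psi_j\circ(B_{m_j}-B_{m_{j-1}})$. Then (i) holds because $(B_nx)$ is Cauchy.

For (ii), let $a_j':=\sup_{i\ge j}a_i$. The series $x:=\sum_i(a_i'-a'_{i+1})s_{m_i}$ converges absolutely. Since $\varphi_j(s_{m_i})$ equals $1$ for $i\ge j$ and $0$ for $i<j$, we get $\varphi_j(x)=a'_j$.
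\end{proof}

Lastly, we need the theorem of Debs and Saint Raymond that $\Pi^0_4$ filters have rank one. In terms of ideals it reads as follows.

\begin{theorem}\label{thm:DSR}
Every $\Pi^0_4$ ideal $\J$ on $\omega$ is contained in an $F_\sigma$ subset of $\mathcal P(\omega)$ which is disjoint from $\{\omega\setminus A:A\in\J\}$.
\end{theorem}

\begin{proof}
See \cite[Theorem 9.1]{DSR}.
\end{proof}

The following consequence is also known from \cite{DSR}; we include the short argument.

\begin{corollary}\label{cor:DSR}
An ideal containing a copy of $\Fin\otimes\Fin$ is not $\Pi^0_4$.
\end{corollary}

\begin{proof}
Let $(C_d:d\in\omega)$ be the corresponding partition for $\J$, and suppose that $\J\subseteq\bigcup_n\mathcal F_n$ with closed sets $\mathcal F_n$ as in Theorem \ref{thm:DSR}. We build a set $A$ by deciding longer and longer initial segments $A\cap k_n$, starting from $k_0:=0$. The set $A^n:=(A\cap k_n)\cup\bigcup_{d>n}(C_d\setminus k_n)$ has its complement in $\J$, so $A^n\notin\mathcal F_n$. Choose $k_{n+1}>k_n$ such that no member of $\mathcal F_n$ agrees with $A^n$ below $k_{n+1}$, and put $A\cap k_{n+1}:=A^n\cap k_{n+1}$. In the end, $A\notin\bigcup_n\mathcal F_n$. But $A\cap C_d\subseteq k_d$ for all $d$, so $A\in\J$, a contradiction.
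\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The inclusion $\CR(\bm e)\subseteq\bigcup_r\W_r$ follows from Lemma \ref{lem:levels}(ii)--(iv). Conversely, let $A\in\W_r$. Proposition \ref{prop:gluing}, applied to the constant sequence $A_j:=A$, shows that $A\setminus m_0$ is covered by $2r$ generators of $\CR(\bm e)$. The complexity bound follows from Lemma \ref{lem:levels}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
The implication (i) $\Rightarrow$ (ii) is Theorem \ref{thm:upper}, and (ii) $\Rightarrow$ (iii) is trivial. For (iii) $\Rightarrow$ (i), recall that $\bm e$ is a $\CR(\bm e)$-basis with the same coordinate functionals, and that bases with respect to analytic ideals are continuous \cite[Theorem A]{RKS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trichotomy}]
The three alternatives are incompatible, since the Borel hierarchy is strict. Write $\C:=\CR(\bm e)$ and
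$$
\mathcal L_r(\delta):=\{A\subseteq\omega:A\setminus m\in\K_r(\delta)\text{ for some }m\}.
$$
Each $\mathcal L_r(\delta)$ is $F_\sigma$, and $\C\subseteq\bigcup_r\mathcal L_r(\delta)$ for every $\delta>0$ by Theorem \ref{thm:upper}. Consider the conditions:
\begin{itemize}
\item[(A)] $\K(\delta)\subseteq\C$ for some $\delta>0$;
\item[(B)] $\K(\delta)\cap\C\subseteq\W_s$ for some $\delta>0$ and $s\ge1$.
\end{itemize}

\begin{claim}\label{claim:upper}
If (A) holds, then $\C$ is $\Sigma^0_2$-complete. If (B) holds, then $\C$ is $\Pi^0_3$.
\end{claim}

\begin{proof}
Under (A) we have $\C=\bigcup_r\mathcal L_r(\delta)$, which is $F_\sigma$. An ideal is never $G_\delta$: being dense, it would be comeager and would meet its dual filter. So $\C$ is $\Sigma^0_2$-complete by \cite[Theorem 22.10]{Kechris}.

Assume (B), and let $A\in\mathcal L_r(\delta)\cap\C$. Up to a finite set, $A$ is the union of $r$ of its subsets from $\K(\delta)$. These belong to $\C$, hence to $\W_s$, and so $A\in\W_{rs}$. Therefore
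$$
\C=\bigcup_r\mathcal L_r(\delta)\ \cap\ \bigcap_r\big((\mathcal P(\omega)\setminus\mathcal L_r(\delta))\cup\W_{rs}\big).
$$
The right-hand side is $\Pi^0_3$.
\end{proof}

\begin{claim}\label{claim:lower}
If (A) fails, there are pairwise disjoint nonempty finite sets $F_{i,j}\subseteq\omega$ such that $\Phi(B):=\bigcup_{(i,j)\in B}F_{i,j}$ belongs to $\C$ if and only if $B\in\emptyset\otimes\Fin$. If (B) fails, the same holds with $\Fin\otimes\Fin$ in place of $\emptyset\otimes\Fin$.
\end{claim}

\begin{proof}
For the first assertion, choose $A_i\in\K(\rho_i)\setminus\C$. Let $\mathcal S_i:=\C$, which is Borel by Theorem \ref{thm:upper}, and $R_i:=\omega\setminus\{0\}$. For the second one, choose $A_i\in(\K(\rho_i)\cap\C)\setminus\W_{(i+1)(i+2)}$, and let $\mathcal S_i:=\W_{i+1}$ and $R_i:=\{i+1\}$.

In both cases Proposition \ref{prop:merging} applies, and the resulting sets satisfy $D_i\notin\W_s$ for all $s\in R_i$. So, for $s\in R_i$, there is $\theta_{i,s}>0$ such that $D_i\setminus m\notin\K_s(\theta_{i,s})$ for all $m$. Running through $\omega^2$ and using Lemma \ref{lem:levels}(i), we choose pairwise disjoint finite sets $F_{i,j}\subseteq D_i$ with
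$$
F_{i,j}\notin\K_s(\theta_{i,s})\qquad\text{for all }s\in R_i\text{ such that }s\le i+j+1.
$$
Suppose that $B_i$ is infinite and $s\in R_i$. For each $m$, the set $\Phi(B)\setminus m$ contains some $F_{i,j}$ with $j\ge s$. Hence $\Phi(B)\notin\W_s$. On the other hand, if all the sets $B_i$ are finite, then $\Phi(B)\in\W_1$ by Proposition \ref{prop:merging}. This proves the first assertion.

In the second case, if infinitely many $B_i$ are infinite, then $\Phi(B)\notin\W_{i+1}$ for infinitely many $i$, so $\Phi(B)\notin\C$. Otherwise, $\Phi(B)$ is covered by a member of $\W_1$ and finitely many of the sets $A_i\in\C$.
\end{proof}

In Claim \ref{claim:lower}, the map $\Phi$ is a continuous reduction, the set $F:=\Phi(\omega^2)$ is not in $\C$, and the map sending $F_{i,j}$ to $(i,j)$ is the required finite-to-one map on $F$. Thus (i) holds under (A), and (ii) holds if (A) fails while (B) holds. If (B) fails, then (iii) holds, since $\C$ is $\Sigma^0_4$ by Theorem \ref{thm:upper}.
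\end{proof}

For the rest of the paper, fix a map $d:\omega\to\{2,3,\ldots\}$ which takes each value at infinitely many even integers.

\begin{proof}[Proof of Theorem \ref{thm:reflexive}]
If $X$ is reflexive, each member of $\K(1/2)$ is witnessed by some $x\in X$, and is therefore contained in $N(x,1/2)$. So condition (A) holds, and Claim \ref{claim:upper} applies.

Conversely, let $X$ be nonreflexive with a Schauder basis. In the notation of Lemma \ref{lem:zippin}, define for $n\in J_j$
$$
S_nx:=\begin{cases}B_nx+d(j)\varphi_j(B_nx)\,b_{m_j+1}&\text{if $j$ is even},\\ B_nx&\text{if $j$ is odd}.\end{cases}
$$
We have $S_n=S_nB_n$, and $B_mS_n=B_m$ for $m\le n$. Hence $S_n$ has rank $n+1$, and $S_mS_n=S_m$ for $m\le n$. Next, let $m\le n$ and $y:=S_mx$. If $m,n$ lie in the same interval, then $B_ny=B_mx$, so $S_ny=y$. Otherwise $B_ny=y$; moreover, if $n\in J_j$ with $j$ even, then $y$ is supported below $J_j$, so $\varphi_j(y)=0$. Again $S_ny=y$. Thus $\bm S$ is nested.

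Along the odd intervals, $S_nx\to x$ for every $x$. So $\bm S$ is a chain, and each member of $\CR(\bm S)$ has finite intersection with the union of these intervals. By Lemma \ref{lem:chains}, $\CR(\bm S)$ is the critical ideal of a continuous ideal basis.

Let $F:=\{m_j:j\text{ even}\}$ and $F_k:=\{m_j\in F:d(j)=k\}$. For even $j$,
$$
\|x-S_{m_j}x\|=d(j)|\varphi_j(x)|+o(1).
$$
By Lemma \ref{lem:zippin}(i), each member of $\CR(\bm S)$ meets each $F_k$ in a finite set. Conversely, let $A\subseteq F$ have this property. Put $a_j:=1/d(j)$ if $m_j\in A$, and $a_j:=0$ otherwise. Then $a_j\to0$, and Lemma \ref{lem:zippin}(ii) gives $x$ such that $A\setminus N(x,1/2)$ is finite. Hence $\CR(\bm S)\restriction F$ is isomorphic to $\emptyset\otimes\Fin$, and $\CR(\bm S)$ is not $F_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
(i) $\Rightarrow$ (ii). Otherwise, pick $A_r\in\CR(\bm e)\setminus\W_r$ for each $r$, and $A\in\CR(\bm e)$ containing each $A_r$ up to a finite set. Then $A\in\W_s$ for some $s$, so $A_s\in\W_s$, which is false.

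(ii) $\Rightarrow$ (i). Given sets $U_j\in\CR(\bm e)$, apply Proposition \ref{prop:gluing} to $A_j:=U_0\cup\cdots\cup U_j\in\W_r$. The resulting member of $\CR(\bm e)$ contains $U_j\setminus m_j$ for all $j$.

Finally, (ii) $\Rightarrow$ (iii) follows from Proposition \ref{prop:gluing} for constant sequences, and (iii) $\Rightarrow$ (ii) from Lemma \ref{lem:levels}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonP}]
Take $p=\infty$ if $Z=c_0$. For each $j\in\omega$, apply Proposition \ref{prop:dirichlet} with $d=d(j)$ and $\eta=2^{-j-1}$ to obtain $E_j$, $(Q^j_\gamma)$ and $(v^j_l)$. We identify $Z$ with the $\ell_p$-sum, or the $c_0$-sum, of the spaces $E_j$. Order the set $T$ of pairs $(j,\gamma)$ lexicographically, and define
$$
P_{(j,\gamma)}(x(0),x(1),\ldots):=(x(0),\ldots,x(j-1),Q^j_\gamma x(j),0,\ldots).
$$
This is a chain $\bm P$ on $Z$. The infinite sets $C_k:=\{(j,\gamma)\in T:d(j)=k\}$, for $k\ge2$, partition $T$.

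\begin{claim}\label{claim:columns}
$C_k\in\CR(\bm P)$ for all $k\ge2$.
\end{claim}

\begin{proof}
For $l\le k$, define $x_l\in Z$ by $x_l(j):=v_l^j$ if $d(j)=k$, and $x_l(j):=0$ otherwise. Given $(j,\gamma)\in C_k$, Proposition \ref{prop:dirichlet}(ii) provides $l$ such that
$$
\|x_l-P_{(j,\gamma)}x_l\|\ge\|v^j_l-Q^j_\gamma v_l^j\|\ge1/2.
$$
So $C_k\subseteq\bigcup_{l\le k}N(x_l,1/2)$.
\end{proof}

\begin{claim}\label{claim:escape}
Let $x_1,\ldots,x_r\in Z$, $\varepsilon>0$ and $k>r$. For all large $j$ with $d(j)=k$, there is $\gamma$ such that $\|x_l-P_{(j,\gamma)}x_l\|<\varepsilon$ for all $l\le r$.
\end{claim}

\begin{proof}
Apply Proposition \ref{prop:dirichlet}(i) to $x_1(j),\ldots,x_r(j)$, adding zero vectors if necessary. For the resulting $\gamma$ and each $l$,
$$
\|x_l-P_{(j,\gamma)}x_l\|\le\|(x_l(i))_{i\ge j}\|+2\max_{m\le r}\|x_m(j)\|.
$$
The right-hand side tends to $0$ as $j\to\infty$.
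\end{proof}

By Claim \ref{claim:escape}, every member of $\CR(\bm P)$ misses infinitely many points of some $C_k$. Hence $\CR(\bm P)$ is an ideal and, by Claim \ref{claim:columns}, it is not a $P$-ideal. Lemma \ref{lem:assembly} gives a continuous ideal basis of $Z\oplus Z\cong Z$ whose critical ideal has a restriction isomorphic to $\CR(\bm P)$. This critical ideal is not a $P$-ideal either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
We keep $T$, $\bm P$ and $C_k$ from the previous proof, and apply Lemma \ref{lem:zippin} to $X$. All direct sums carry the sum norm. Writing $z\in Z$ in the unit vector basis, define operators on $X\oplus Z$ by
$$
\Pi_j(y,z):=\big(B_{m_j}y,\ (z_0,\ldots,z_{j-1},d(j)\varphi_j(y),0,\ldots)\big).
$$
The vector $\Pi_j(y,z)$ depends only on $B_{m_j}y$ and $z_0,\ldots,z_{j-1}$, and these are preserved by $\Pi_i$ for $i\ge j$. Also, if $i>j$, then $\Pi_i$ fixes every pair $(y,z)$ with $y\in\ran B_{m_j}$ and $z$ supported in $\{0,\ldots,j\}$, because $\varphi_i(y)=0$. Hence $(\Pi_j)$ is a chain, and
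\begin{equation}\label{eq:Pi}
\|(y,z)-\Pi_j(y,z)\|=d(j)|\varphi_j(y)|+o(1)\qquad\text{as }j\to\infty.
\end{equation}
It follows that $P'_{(j,\gamma)}:=\Pi_j\oplus P_{(j,\gamma)}$ defines a chain $\bm P'$ on $V:=X\oplus Z\oplus Z$, indexed by $T$.

By \eqref{eq:Pi} and Lemma \ref{lem:zippin}(i), $\Pi_j(y,z)\to(y,z)$ as $j\to\infty$ with $d(j)$ fixed. So Claim \ref{claim:escape} remains true for $\bm P'$, and $T\notin\CR(\bm P')$. By Claim \ref{claim:columns}, each $C_k$ belongs to $\CR(\bm P')$.

Now let $A\subseteq T$ meet each $C_k$ in a finite set. Put $a_j:=1/d(j)$ if $(j,\gamma)\in A$ for some $\gamma$, and $a_j:=0$ otherwise. Then $a_j\to0$, so Lemma \ref{lem:zippin}(ii) gives $y\in X$ with $\varphi_j(y)\ge a_j$ for all $j$. By \eqref{eq:Pi}, the set $A\setminus N((y,0,0),1/2)$ is finite, and thus $A\in\CR(\bm P')$. We have shown that $\CR(\bm P')$ contains a copy of $\Fin\otimes\Fin$.

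Since $X$ has a complemented copy of $Z$ and $Z\oplus Z\cong Z$, we have $V\oplus Z\cong X$. Let $\bm e$ be the basis of $X$ given by Lemma \ref{lem:assembly}. Transfer the partition $(C_k)$ to $\{n_j:j\in\omega\}$, and add the remaining integers to its first cell. The new partition shows that $\CR(\bm e)$ contains a copy of $\Fin\otimes\Fin$.

If $\bm e$ is a $\J$-basis, then $\CR(\bm e)\subseteq\J$ by Lemma \ref{lem:chains}. So $\J$ also contains a copy of $\Fin\otimes\Fin$, and it is not $\Pi^0_4$ by Corollary \ref{cor:DSR}. In particular, $\CR(\bm e)$ is not $\Pi^0_4$, which leaves only alternative (iii) of Theorem \ref{thm:trichotomy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:optimal}]
If $\Sigma^0_4\subseteq\Gamma$, take $\J:=\CR(\bm e)$ and use Theorem \ref{thm:upper}. Otherwise $\Gamma\subseteq\Pi^0_4$, and Theorem \ref{thm:optimal} provides a counterexample in $\ell_1$.
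\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ell1}]
The unit vector basis $(u_n)$ has critical ideal $\Fin$, which gives (i), and Theorem \ref{thm:optimal} gives (iii). For (ii), note that $y_0:=u_0$ and $y_n:=u_n-u_{n-1}$ form a Schauder basis of $\ell_1$ with bounded sums $y_0+\cdots+y_n=u_n$. So Lemma \ref{lem:zippin} holds with $b_n:=y_n/\|y_n\|$, $J_j:=\{j\}$ and $\varphi_j:=y_j^*$. In the proof of Theorem \ref{thm:reflexive}, $F$ is then the set of even integers. The resulting critical ideal consists of the sets which have finite intersection with $\omega\setminus F$ and with each $F_k$. It is therefore isomorphic to $\emptyset\otimes\Fin$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} F.~Albiac and N.~J.~Kalton, \emph{Topics in Banach space theory}, Graduate Texts in Mathematics, vol.~233, Springer, New York, 2006.

\bibitem{ARTT} A.~Avil\'es, C.~Rosendal, M.~A.~Taylor, and P.~Tradacete, \emph{Coordinate systems in Banach spaces and lattices}, arXiv:2406.11223.

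\bibitem{CGK} J.~Connor, M.~Ganichev, and V.~Kadets, \emph{A characterization of Banach spaces with separable duals via weak statistical convergence}, J. Math. Anal. Appl. \textbf{244} (2000), 251--261.

\bibitem{DSR} G.~Debs and J.~Saint Raymond, \emph{Filter descriptive classes of Borel functions}, Fund. Math. \textbf{204} (2009), 189--213.

\bibitem{FKLT} R.~Filip\'ow, A.~Kwela, P.~Leonetti, and J.~Tryba, \emph{Characterized subgroups on the unit circle}, arXiv:2607.12192.

\bibitem{GK} M.~Ganichev and V.~Kadets, \emph{Filter convergence in Banach spaces and generalized bases}, General Topology in Banach Spaces (T.~Banakh, ed.), Nova, 2001, pp.~61--69.

\bibitem{KM} V.~Kadets and M.~Manskova, \emph{Norms of partial sums operators for a basis with respect to a filter}, arXiv:2509.20002.

\bibitem{KaS} T.~Kania and J.~Swaczyna, \emph{Large cardinals and continuity of coordinate functionals of filter bases in Banach spaces}, Bull. Lond. Math. Soc. \textbf{53} (2021), 231--239.

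\bibitem{Kechris} A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, New York, 1995.

\bibitem{Koch} T.~Kochanek, \emph{$\mathcal F$-bases with brackets and with individual brackets in Banach spaces}, Studia Math. \textbf{211} (2012), 259--268.

\bibitem{KS} A.~Kwela and J.~Swaczyna, \emph{Zoo of ideal Schauder basis}, arXiv:2508.21235.

\bibitem{RKS} N.~de Rancourt, T.~Kania, and J.~Swaczyna, \emph{Continuity of coordinate functionals of filter bases in Banach spaces}, J. Funct. Anal. \textbf{284} (2023); arXiv:2203.15123.

\bibitem{Sol} S.~Solecki, \emph{Analytic ideals and their applications}, Ann. Pure Appl. Logic \textbf{99} (1999), 51--72.

\bibitem{Zip} M.~Zippin, \emph{A remark on bases and reflexivity in Banach spaces}, Israel J. Math. \textbf{6} (1968), 74--79.

\end{thebibliography}

\end{document}
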